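\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Cover}{\mathrm{Cover}}

\title{A Short Proof of the Constant Approximation for Metric Multi-Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The metric multi-cover problem (MMC) asks for one ball at each server of a metric space, so that every client lies in at least $k$ balls and the sum of the $\alpha$-th powers of the radii is smallest. Bhowmick, Inamdar and Varadarajan obtained a $2\cdot108^\alpha$ approximation by splitting the servers into $k$ sets, each of which covers the clients once. Most of their proof is spent on finding these sets.

We give an explicit rule for the sets. Choose a well-separated set of clients and two-color its minimum spanning tree. Red clients number their nearby servers $1,2,\dots$, and blue clients number theirs $k,k-1,\dots$. This leads to a short, self-contained proof with the better ratio $2\cdot39^\alpha$. The rule also handles client-specific demands, with the same ratio, and simplifies the reduction for the variant with at most $t$ open servers.
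\end{abstract}

\section{Introduction}

An instance of the metric multi-cover problem (MMC) has a finite set $X$ of clients and a finite set $Y$ of servers in a metric space $(X\cup Y,d)$, a demand $1\le k\le|Y|$, and a constant $\alpha\ge1$. An assignment $r:Y\to\mathbb{R}_{\ge0}$ of radii is a \emph{$k$-cover} if every client $x$ satisfies
\[
  |\{y\in Y : d(x,y)\le r(y)\}|\ge k .
\]
We seek a $k$-cover minimizing $\cost(r)=\sum_{y\in Y}r(y)^\alpha$.

Two variants are also of interest. In the \emph{non-uniform MMC}, each client $x$ has its own demand $\kappa(x)$. In the \emph{$t$-MMC}, at most $t$ servers may carry a ball.

\subsection{Prior Work}

For $k=1$, the primal-dual method of Charikar and Panigrahy~\cite{CP} gives a $3^\alpha$ approximation. For general $k$, ratios of $O(k)$ were obtained by Abu-Affash et al.~\cite{ACKM} in the plane with $\alpha=2$, and by Bar-Yehuda and Rawitz~\cite{BR} in any metric. Bhowmick, Varadarajan and Xue~\cite{BVX} removed the dependence on $k$ in Euclidean space of fixed dimension, where Huang et al.~\cite{HFWX} later found an approximation scheme.

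The first constant ratio in arbitrary metrics is due to Bhowmick, Inamdar and Varadarajan~\cite{BIV}, and theirs is the only such proof known to us. Their main theorem gives the ratio $2\cdot108^\alpha$ for the MMC. They also obtain $2\cdot144^\alpha$ for the non-uniform MMC and $4\cdot540^\alpha$ for the $t$-MMC. (We quote the arXiv version throughout.)

Their algorithm builds $k$ disjoint server sets and computes a $1$-cover from each. To build the sets, it forms a sequence of graphs on the clients and a nested sequence of nets in these graphs. It then draws servers in about $k/2$ rounds, using two different selection rules. The hard step is to show that later rounds never run out of servers.

\medskip
\noindent\textbf{Related Results.} Colorings of a metric space in which every point is close to all $k$ colors arise in replica placement; see Ko and Rubenstein~\cite{KR}. The benchmark there is the distance to the $k$-th nearest point. That is too coarse for the MMC, where a client may have $k-1$ very close servers and need just one large ball.

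\subsection{Our Results and Techniques}

We prove the main theorem of~\cite{BIV}, with the ratio $2\cdot39^\alpha$, in Sections~\ref{sec:prelim}--\ref{sec:mmc}. The proof uses no outside result beyond the cut property of minimum spanning trees. We keep the reduction to $1$-covering, but construct the server sets in a single pass. The graphs, the hierarchy of nets and the availability analysis all disappear.

Write $d_i(x)$ for the distance from $x$ to its $i$-th nearest server. An optimal solution splits into layers, where layer $h$ essentially covers each client $x$ by a ball of radius at least $d_{k+1-h}(x)$. We want to move one copy of layer $h$ onto a server set $Y_h$, and a second copy onto $Y_{k+1-h}$. The following lemma provides sets that are close enough for this.

\begin{lemma}\label{lem:partition}
Pairwise disjoint sets $Y_1,\dots,Y_k\subseteq Y$ with the following property can be computed in polynomial time. Let $1\le j\le k$ and $i=\max\{j,k+1-j\}$. For every client $x$ there is a client $c$ with
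\[
  d(x,c)\le2\max\{d_i(x),d_i(c)\}
  \qquad\text{and}\qquad
  d(c,Y_j)\le3\,d_i(c).
\]
\end{lemma}

The idea is to pick \emph{leaders} among the clients, so far apart that each has at least $k/2$ servers to itself. A leader numbers its own servers from nearest to farthest, either upward from $1$ or downward from $k$. It may run out of servers, but only at a distance comparable to that of the nearest other leader. If that neighbor counts in the opposite direction, the two together have used all $k$ numbers.

Numbering in opposite directions is the new ingredient, and the other tools are borrowed. The layers come from the outer cover bound of~\cite{BVX}. From~\cite{BIV} we take the overall reduction, the use of half of the layers twice each, the reservation of $\lceil k/2\rceil$ private servers, and the way balls are moved in Claim~\ref{cl:move}. Filtering clients to a separated set and two-coloring their nearest-neighbor forest is familiar from the $k$-median algorithm of Charikar, Guha, Tardos and Shmoys~\cite{CGTS}.

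Section~\ref{sec:t} treats the $t$-MMC. As in~\cite{BIV}, this variant relies on an existing algorithm for its case $k=1$. Appendix~\ref{sec:nonuniform} gives the ratio $2\cdot39^\alpha$ for the non-uniform MMC.

\section{Preliminaries}\label{sec:prelim}

We assume $X\ne\varnothing$, and count arithmetic on distances and their $\alpha$-th powers as elementary steps. For each client $x$, list the servers as $y_1(x),y_2(x),\dots$ in non-decreasing order of distance, so that $d_i(x)=d(x,y_i(x))$. We put $d(p,S)=\min_{s\in S}d(p,s)$, which is $\infty$ if $S$ is empty.

The closed ball of radius $r$ at a server $y$ is written $\delta(y,r)$. It costs $r^\alpha$, and the cost of a family of balls is the sum of their costs. Two balls \emph{meet} if some client lies in both. A \emph{cover of $X'$ from $Y'$} is a family of balls centered in $Y'$ whose union contains $X'$. Keeping only the largest ball at each center turns such a family into an assignment of radii, at no extra cost.

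\subsection{Layers}

A finite family $B$ of balls is partitioned into \emph{layers} $B_1,B_2,\dots$ as follows. Take the balls in non-increasing order of radius, and put each into the first layer in which it meets no earlier ball. Thus a client lies in at most one ball of each layer.

\begin{lemma}\label{lem:layers}
Suppose a client $x$ lies in $m$ balls of $B$ with distinct centers, and let $1\le h\le m$. Then $B_h$ contains a ball $\delta(y,r)$ with $d(x,y)\le3r$ and $d_{m+1-h}(x)\le r$.
\end{lemma}

\begin{proof}
At least $m+1-h$ of the $m$ balls lie outside $B_1\cup\dots\cup B_{h-1}$. Their centers are distinct, so one of them has radius $s\ge d_{m+1-h}(x)$. If this ball is in $B_h$, we are done. Otherwise it meets some $\delta(y,r)\in B_h$ with $r\ge s$, and then $d(x,y)\le2s+r\le3r$.
\end{proof}

\subsection{Computing 1-covers}

We include the standard primal-dual argument~\cite{CP,BVX} for completeness.

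\begin{lemma}\label{lem:one}
The MMC with $k=1$ has a polynomial-time $3^\alpha$ approximation.
\end{lemma}

\begin{proof}
Some optimal cover uses only the \emph{candidate} balls $\delta(y,d(x,y))$, where $x\in X$ and $y\in Y$. Give each client a price, initially $0$. Raise the prices one at a time, each as far as possible, subject to the total price in each candidate being at most its cost. The final sum $P$ of the prices is then at most the optimal cost, and every client lies in a candidate whose constraint is tight.

Let $B$ be the family of tight candidates. No client lies in two balls of $B_1$, so $\cost(B_1)\le P$. By Lemma~\ref{lem:layers} with $m=h=1$, tripling the radii in $B_1$ gives a cover.
\end{proof}

We write $\Cover(X',Y')$ for this algorithm, run on clients $X'$ and servers $Y'$.

\section{Partitioning Servers}\label{sec:partition}

This section proves Lemma~\ref{lem:partition}. Let $l=\lceil k/2\rceil$. The sets $Y_1,\dots,Y_k$ start empty and are filled as follows.

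\begin{enumerate}
\item Greedily choose an inclusion-maximal set $C\subseteq X$ of \emph{leaders} such that $d(c,c')>2\max\{d_l(c),d_l(c')\}$ for all distinct $c,c'\in C$. For each leader, put $\pi(c)=\frac12\,d(c,C\setminus\{c\})$.
\item Color the leaders red and blue so that adjacent vertices in a minimum spanning tree of $(C,d)$ get different colors.
\item For each leader $c$ and each $a\le k$ with $d_a(c)<\pi(c)$, add the server $y_a(c)$ to $Y_a$ if $c$ is red, and to $Y_{k+1-a}$ if $c$ is blue.
\end{enumerate}

Step 1 ensures that $d_l(c)<\pi(c)$, so every leader adds at least its $l$ nearest servers. A minimum spanning tree joins each vertex to one of its nearest neighbors. Hence, if $|C|\ge2$, every leader has a nearest other leader of the opposite color.

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Distinct leaders satisfy $\pi(c)+\pi(c')\le d(c,c')$, so they never add the same server. Thus the sets are disjoint.

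Fix $x$ and $j$, and note that $i=\max\{j,k+1-j\}\ge l$. By maximality, some leader $c$, possibly $x$ itself, has $d(x,c)\le2\max\{d_l(x),d_l(c)\}$. This gives the first inequality.

If $d_i(c)<\pi(c)$, then $c$ adds $y_j(c)$ or $y_{k+1-j}(c)$ to $Y_j$, and so $d(c,Y_j)\le d_i(c)$.

Otherwise $\pi(c)\le d_i(c)$. Let $c'$ be a nearest other leader of the opposite color, so that $d(c,c')=2\pi(c)$ and $\pi(c')\le\pi(c)$. The red one of $c,c'$ adds a server to each of the first $l$ sets, and the blue one to each of the last $l$ sets. Since $2l\ge k$, one of them adds a server to $Y_j$. That server is within $\pi(c)$ of $c$ or of $c'$, so $d(c,Y_j)\le3\pi(c)\le3d_i(c)$.
\end{proof}

\section{Solving the MMC Problem}\label{sec:mmc}

The algorithm computes $Y_1,\dots,Y_k$, runs $\Cover(X,Y_j)$ for each $j$, and returns the union of the $k$ covers. Unused servers get radius $0$. The sets $Y_j$ are nonempty and disjoint by Lemma~\ref{lem:partition}, so the output is a $k$-cover.

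\subsection{Approximation Guarantee}

\begin{claim}\label{cl:move}
Let $B$ be the family of balls of a $k$-cover, let $1\le j\le k$, and let $h=\min\{j,k+1-j\}$. Move each ball of $B_h$ to the server of $Y_j$ nearest to its center, and multiply its radius by $13$. The resulting balls cover $X$.
\end{claim}

\begin{proof}
Put $i=k+1-h=\max\{j,k+1-j\}$. Fix a client $x$, and let $c$ be the client given by Lemma~\ref{lem:partition}. Lemma~\ref{lem:layers} supplies a ball of $B_h$ for $x$ and one for $c$. Let $\delta(y,r)$ be the larger of the two.

Then $r\ge\max\{d_i(x),d_i(c)\}$, so $d(x,c)\le2r$ and $d(c,Y_j)\le3r$. One of $x,c$ is within $3r$ of $y$, so both are within $5r$ of $y$. Hence $d(y,Y_j)\le8r$, and the new center of this ball is within $8r+5r=13r$ of $x$.
\end{proof}

\begin{theorem}\label{thm:main}
For every metric space $(X\cup Y,d)$, every $1\le k\le|Y|$ and every $\alpha\ge1$, the algorithm above finds in polynomial time a $k$-cover whose cost is at most $2\cdot39^\alpha$ times the optimum.
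\end{theorem}

\begin{proof}
Each step takes polynomial time. Let $B$ be the family of balls of an optimal $k$-cover. By Claim~\ref{cl:move} and Lemma~\ref{lem:one}, the output costs at most
\[
  \sum_{j=1}^k 3^\alpha\cdot13^\alpha\cdot\cost\bigl(B_{\min\{j,k+1-j\}}\bigr)
  \le 2\cdot39^\alpha\cdot\cost(B),
\]
because the layers are disjoint and each occurs in the sum at most twice.
\end{proof}

\section{The $t$-MMC Problem}\label{sec:t}

Now at most $t$ servers may be opened, where $k\le t\le|Y|$. We reduce this problem to its case $k=1$. Suppose we have a polynomial-time algorithm that, given a nonempty $Y'\subseteq Y$ and $s\ge1$, covers $X$ from $Y'$ with at most $s$ balls, at cost at most $\gamma$ times that of the best such cover. For this purpose~\cite{BIV} uses the algorithm of~\cite{CP}, and states that it achieves $\gamma=5^\alpha$. We do not reprove that bound.

\subsection{Algorithm}

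We follow~\cite{BIV}, but with the sets of Lemma~\ref{lem:partition}. For all $j\le k$ and $s\le t$, compute a $\gamma$-approximate cover $S(j,s)$ of $X$ from $Y_j$ with at most $s$ balls. By dynamic programming, find positive integers $s_1,\dots,s_k$ with sum at most $t$ that minimize $\sum_j\cost(S(j,s_j))$. The union of these covers is a $k$-cover with at most $t$ servers, and we return it.

\subsection{Approximation Guarantee}

Let $B$ be the family of at most $t$ balls of an optimal solution. We thin out the cover of Claim~\ref{cl:move} by a merging step adapted from~\cite{BIV}.

\begin{claim}\label{cl:merge}
Let $1\le j\le k$ and $h=\min\{j,k+1-j\}$. There is a cover of $X$ from $Y_j$ with at most $|B_j|$ balls and cost at most $45^\alpha(\cost(B_h)+\cost(B_j))$.
\end{claim}

\begin{proof}
Take the cover of Claim~\ref{cl:move} and discard any ball containing no client. By Lemma~\ref{lem:layers}, the tripled balls of $B_j$ cover $X$. So we can attach each remaining ball to one ball $\delta(y,r)\in B_j$ such that it meets $\delta(y,3r)$.

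Among the balls attached to $\delta(y,r)$, if there are any, keep only a largest one, $\delta(u,R)$. Every client in an attached ball is within $2R+3r$ of $y$, and $d(u,y)\le R+3r$. Enlarging the kept ball to radius $3R+6r$ therefore preserves coverage.

Here $R=13r'$, where $r'$ is the radius of a ball of $B_h$. The enlarged ball costs $(39r'+6r)^\alpha\le45^\alpha\bigl((r')^\alpha+r^\alpha\bigr)$. Each ball of $B_h$ is charged at most once in the first term, and each ball of $B_j$ at most once in the second.
\end{proof}

\begin{theorem}
A polynomial-time $\gamma$ approximation for the $t$-MMC with $k=1$ yields a polynomial-time $3\cdot45^\alpha\gamma$ approximation for every $k$.
\end{theorem}

\begin{proof}
The layers $B_1,\dots,B_k$ are nonempty and disjoint, so $s_j=|B_j|$ is a choice available to the dynamic program. Summing Claim~\ref{cl:merge} over $j$ bounds the cost of this choice by $\gamma\cdot45^\alpha\,(2\,\cost(B)+\cost(B))$.
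\end{proof}

With $\gamma=5^\alpha$ the ratio is $3\cdot225^\alpha$, compared with $4\cdot540^\alpha$ in~\cite{BIV}.

\appendix

\section{The Non-uniform MMC Problem}\label{sec:nonuniform}

Here each client $x$ must lie in at least $\kappa(x)$ balls, where $1\le\kappa(x)\le|Y|$. Put
\[
  l(x)=\lceil\kappa(x)/2\rceil,
  \qquad
  D_h(x)=d_{\kappa(x)+1-h}(x)\quad\text{for }1\le h\le\kappa(x).
\]
The value $D_h(x)$ is non-increasing in $h$, and $d_h(x)\le D_h(x)$ for $h\le l(x)$.

\subsection{Partitioning Servers}

We now index the server sets by nonzero integers. The two sets that will receive layer $h$ are $Y_h$ and $Y_{-h}$.

\begin{lemma}\label{lem:nonuniform}
In polynomial time we can compute pairwise disjoint server sets $Y_j$, and for each client $x$ a set $L(x)$ of $\kappa(x)$ indices, with the following property. If $j\in L(x)$ and $h=|j|$, then there is a client $c$ such that $h\le\kappa(x)\le\kappa(c)$,
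\[
  d(x,c)\le2\max\{D_h(x),D_h(c)\}
  \qquad\text{and}\qquad
  d(c,Y_j)\le3D_h(c).
\]
\end{lemma}

The construction follows Section~\ref{sec:partition}. Its first step also does the job of the filter on ``threatening'' clients in~\cite{BIV}.

\begin{enumerate}
\item Scan the clients in non-increasing order of demand. If an existing leader $c$ satisfies $d(x,c)\le2\max\{D_{l(x)}(x),D_{l(x)}(c)\}$, assign $x$ to one such leader. Otherwise make $x$ a leader, assigned to itself.
\item Define $\pi$ and color the leaders as before. Let $\sigma(x)$ be $+1$ if the leader of $x$ is red, and $-1$ if it is blue. Let $L(x)$ consist of the terms of the sequence
\[
  \sigma(x)\cdot\bigl(1,\,2,\,\dots,\,\lceil\kappa(x)/2\rceil,\,-\lfloor\kappa(x)/2\rfloor,\,\dots,\,-2,\,-1\bigr).
\]
\item For each leader $c$ and each $a\le\kappa(c)$ with $d_a(c)<\pi(c)$, add $y_a(c)$ to the set indexed by the $a$-th term of the sequence of $c$.
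\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:nonuniform}]
The sets are disjoint for the same reason as before. Let $c$ be a leader, $c'$ a nearest other leader, and $m=\min\{l(c),l(c')\}$. The test in Step 1 failed for whichever of $c,c'$ was scanned later, so
\begin{equation}\label{eq:sep}
  D_m(c)<\tfrac12\,d(c,c')=\pi(c).
\end{equation}
In particular $d_{l(c)}(c)\le D_{l(c)}(c)<\pi(c)$, which also holds if $c$ is the only leader. Hence every leader $c$ adds a server to $Y_{\sigma(c)h}$ for each $h\le l(c)$.

Now let $j\in L(x)$ and $h=|j|$, and let $c$ be the leader of $x$. Then $\kappa(c)\ge\kappa(x)$ and $\sigma(c)=\sigma(x)$, so $j\in L(c)$. Since $h\le l(x)$, Step 1 gives the bound on $d(x,c)$.

If $D_h(c)<\pi(c)$, then $c$ adds $y_h(c)$ or $y_{\kappa(c)+1-h}(c)$ to $Y_j$, and so $d(c,Y_j)\le D_h(c)$.

Otherwise $\pi(c)\le D_h(c)$. Take a nearest other leader $c'$ of the opposite color. By~\eqref{eq:sep} we have $D_m(c)<D_h(c)$, so $h<m=\min\{l(c),l(c')\}$. Thus the red one of $c,c'$ adds a server to $Y_h$, and the blue one adds a server to $Y_{-h}$. As $d(c,c')=2\pi(c)$ and $\pi(c')\le\pi(c)$, both servers are within $3\pi(c)\le3D_h(c)$ of $c$.
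\end{proof}

\subsection{Approximation Guarantee}

\begin{theorem}
The non-uniform MMC has a polynomial-time $2\cdot39^\alpha$ approximation.
\end{theorem}

\begin{proof}
For each $j$ such that $X_j=\{x : j\in L(x)\}$ is nonempty, run $\Cover(X_j,Y_j)$, and return the union of the covers. Each client $x$ is covered from $\kappa(x)$ disjoint server sets, so the output is feasible.

Let $B$ be the family of balls of an optimal solution. Fix $x\in X_j$, put $h=|j|$, and take $c$ from Lemma~\ref{lem:nonuniform}. Apply Lemma~\ref{lem:layers} to $x$ with $m=\kappa(x)$ and to $c$ with $m=\kappa(c)$. The larger of the two balls, $\delta(y,r)\in B_h$, has $r\ge\max\{D_h(x),D_h(c)\}$. Exactly as in Claim~\ref{cl:move}, it follows that $d(x,y)\le5r$ and $d(y,Y_j)\le8r$.

So $X_j$ has a cover from $Y_j$ of cost at most $13^\alpha\cost(B_{|j|})$. Each layer is used for at most two values of $j$, and Lemma~\ref{lem:one} bounds the total cost by $2\cdot39^\alpha\cost(B)$.
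\end{proof}

\end{document}
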